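\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Xcap}{\mathcal X_{\mathrm{cap}}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathsf J}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\mathrm j}
\newcommand{\Aup}{\overline A_\epsilon}
\newcommand{\Alo}{\underline A_\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

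\begin{document}

\title{The Log-Volume of Optimal Codes Within a Few Nats,\\ Without Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^*_{\rm avg}(n,\epsilon)$ be the largest volume of a length-$n$ code with average error probability at most $\epsilon$ on a discrete memoryless channel. Moulin placed the constant term in the expansion of $\log M^*_{\rm avg}(n,\epsilon)$ between two explicit numbers $\Alo$ and $\Aup$. We give a short proof of both bounds. Each follows from a one-shot inequality and the same one-dimensional Edgeworth expansion. No large deviations, Neyman--Pearson asymptotics or decompositions into subcodes are needed.

The published statement requires repair. Besides a known sign error, its nonlattice hypothesis must hold conditionally on the input and on the output, and two degenerate cases must be excluded. Counterexamples show that none of these conditions can be dropped. For all other channels covered by the original hypotheses, our proof gives the bounds with explicit corrections.
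\end{abstract}

\section{Introduction}

By Shannon's theorem \cite{Shannon} and its strong converse, the log-volume of the best code for a discrete memoryless channel (DMC) of capacity $C$ is $nC+o(n)$. Strassen \cite{Strassen}, and later Hayashi \cite{Hayashi} and Polyanskiy, Poor and Verd\'u \cite{PPV}, sharpened this to
\begin{equation}
\log M^*_{\rm avg}(n,\epsilon)=nC-t\sqrt{nV}+O(\log n),
\end{equation}
where $V>0$ is the $\epsilon$-dispersion and $t$ is the upper $\epsilon$-quantile of the standard normal law. For nonsingular channels the remainder is $\frac12\log n+O(1)$, by results of Polyanskiy \cite{Thesis} and of Tomamichel and Tan \cite{TT}. Moulin \cite{Moulin} went one term further. His main theorem asserts, under regularity conditions, that
\begin{equation}\label{main}
\Alo+o(1)\;\le\; A_n\triangleq\log M^*_{\rm avg}(n,\epsilon)-\Big[nC-t\sqrt{nV}+\tfrac12\log n\Big]\;\le\;\Aup+o(1).
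\end{equation}
Yavas, Kostina and Effros \cite{YKE} corrected a sign in the two constants and extended the bounds to moderate deviations, with an unspecified $O(1)$ term. The Gaussian channel is treated in \cite{YKE,Taricco}. We know of no proof of \eqref{main} for DMCs other than that of \cite{Moulin}.

That proof obtains the lower bound from strong large deviations for a pair of sums, using a bivariate Edgeworth expansion. For the upper bound it derives the exact asymptotics of Neyman--Pearson tests and solves a game between input and output distributions. It then passes from constant-composition codes to general codes, and from maximum to average error.

Our lower bound rests on a symmetrization. The pairwise error term of the union bound is exactly an average of \emph{squares of central probabilities} of the information density given the output (Lemma~\ref{lem:ach}). A scalar expansion and the ordinary central limit theorem evaluate it. The ensemble, the threshold and the change of measure are Moulin's. Conditioning on the output comes from \cite[Sec.~3.4.5]{Thesis}, and giving ties half weight from Haim, Kochman and Erez \cite{Haim}.

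Our upper bound starts from Matthews' dual form \cite{Matthews} of the meta-converse of \cite{PPV}. It is an integral of a distribution function, as Elkayam and Feder observed \cite{EF}, so again only central probabilities occur. It also bounds the average error through a single worst input sequence, like the converse of \cite{TT} but without losing a constant. We may therefore assume that the type of this sequence converges, and two cases remain. The auxiliary measure is a mixture in the manner of \cite{Hayashi,TT}. Its main component is Moulin's perturbed output law, written as an exponential tilt (compare \cite[Sec.~9.2]{EA}). Linear programming duality replaces the game.

The theorem is false under the hypotheses printed in \cite{Moulin}, even with the sign corrected (Proposition~\ref{prop:counter}). We prove \eqref{main}, with Moulin's constants, under repaired hypotheses (Theorem~\ref{thm:main}). It is a special case of bounds with explicit corrections that cover every channel and every $\epsilon$ allowed in \cite{Moulin} (Theorems~\ref{thm:ach} and~\ref{thm:conv}, Remark~\ref{rem:half}). The capacity-achieving input need not be unique.

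Sec.~\ref{sec:prelim} fixes notation and Sec.~\ref{sec:main} states the results. Secs.~\ref{sec:opt} and~\ref{sec:clt} each prove one lemma. Secs.~\ref{sec:ach} and~\ref{sec:conv} prove the two bounds. The appendix contains the counterexamples, on which the proof does not depend.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The channel $W$ has finite alphabets $\cX,\cY$ and rows $W_x=W(\cdot|x)$, and every output is reachable. For $h\in\R^\cX$ and $f\in\R^\cY$ we write $hW=\sum_xh(x)W_x$ and $(Wf)(x)=\E_{W_x}f$. Logarithms are natural, $\im=\sqrt{-1}$, and $\phi,\Phi$ are the standard normal density and distribution function. We fix $\epsilon\in(0,1)$ and put $t=-\Phi^{-1}(\epsilon)$. Randomization cannot lower the optimal average error, so codes may be taken deterministic.

\subsection{Definitions}

The capacity-achieving output law $Q^*$ is unique and positive, and $\Delta(x)\triangleq D(W_x\|Q^*)-C\le0$ for all $x$ \cite[Sec.~4.5]{Gallager}. Let $\Xcap=\{x:\Delta(x)=0\}$. Mutual information satisfies
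\begin{equation}\label{golden}
I(P)=C+P^\top\Delta-D(PW\|Q^*).
\end{equation}
Hence the set $\Pi$ of capacity-achieving inputs consists of the laws $P$ on $\Xcap$ with $PW=Q^*$. Put
\[
i(x,y)=\log\frac{W(y|x)}{Q^*(y)},\qquad \tilde v(x)=\Var_{W_x}i(x,Y),\qquad \langle f,f'\rangle=\E_{Q^*}[ff'],\qquad\|f\|^2=\langle f,f\rangle .
\]
Pairs with $W(y|x)=0$ never occur, and we set $i=0$ there.

For $P\in\Pi$ and $(X,Y)\sim P\times W$ we have $\E[i\,|X]=C$. Thus $i=i(X,Y)$ has variance $V(P)=P^\top\tilde v$. Define
\[
S(P)=\frac{\E(i-C)^3}{V(P)^{3/2}},\qquad m_P(y)=\E[i-C\,|\,Y=y],\qquad \rho(P)=\frac{\|m_P\|^2}{V(P)} .
\]
Then $\E\Var(i\,|Y)=(1-\rho(P))V(P)$, and for every $f\in\R^\cY$,
\begin{equation}\label{cov}
\E\Cov(i,f(Y)\,|\,X)=\E[(i-C)f(Y)]=\langle m_P,f\rangle .
\end{equation}
Set $\breve v_P=-2Wm_P$ and $v_P=\tilde v+\breve v_P$. Taking $f=W_x/Q^*$ in \eqref{cov} shows that $v_P$ is the gradient of the conditional information variance, and $\breve v_P$ the part of it due to the change in the output law. These are the definitions used in \cite{Moulin}.

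Let $V_{\min},V_{\max}$ be the extremes of $V(P)$ on $\Pi$. The dispersion $V$ is $V_{\min}$ if $\epsilon\le\frac12$ and $V_{\max}$ otherwise. With
\[
c\triangleq\frac{t}{2\sqrt V}
\]
we have $c\,(V(P)-V)\ge0$ on $\Pi$. Let $\Pi^*\subseteq\Pi$ be the set where equality holds, and $\cX^*$ the union of the supports of its members. Call $P\in\Pi^*$ \emph{full} if its support is $\cX^*$. By convexity, full laws are dense in $\Pi^*$.

Let $(U,L)$ take finitely many values, with $L$ real and $\E\Var(L|U)>0$. Let $L'$ be a conditionally independent copy of $L$ given $U$. The \emph{span of $L$ given $U$} is the largest $d>0$ such that $L-L'\in d\Z$ almost surely, and is $0$ if there is no such $d$. For constant $U$, span $0$ means that $L$ is nonlattice. We write
\begin{itemize}
\item $d_X$ for the largest span of $i(X,Y)$ given $X$, over $P\in\Pi^*$;
\item $d_Y$ for the span of $i(X,Y)$ given $Y$, for full $P$.
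\end{itemize}
The second span is familiar from random coding at a fixed rate \cite{Honda}.

\subsection{Fisher Information and Its Pseudo-Inverse}

For $h\in\R^\cX$ let $f_h=hW/Q^*$, so that $\langle f_h,f\rangle=h^\top Wf$. The Fisher information form is $h\mapsto\|f_h\|^2$. Split the space of zero-sum vectors supported on $\cX^*$ into $\mathcal N$, on which $hW=0$, and its Euclidean orthogonal complement $\cH$. For $g\in\R^\cX$, let $\J^+g$ be the unique $h\in\cH$ with
\begin{equation}\label{pinv}
\langle f_h,f_k\rangle=g^\top k\qquad\text{for all }k\in\cH .
\end{equation}
The matrix $\J^+$ is symmetric, and $\|g\|_{\J^+}^2\triangleq g^\top\J^+g=\|f_{\J^+g}\|^2$.

\section{Main Result}\label{sec:main}

\subsection{Assumptions}

The hypotheses of \cite{Moulin} are:
\begin{description}
\item[(A1)] $V_{\min}>0$.
\item[(A2)] $\rho(P)<1$ for some $P\in\Pi^*$.
\item[(A3)] $i(X,Y)$ is nonlattice (for full $P$).
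\end{description}
Condition (A2) says that $i(X,Y)$ is not a function of $Y$, so it then holds for every full $P$. The repairs are:
\begin{description}
\item[(A3$'$)] $d_X=d_Y=0$.
\item[(A4)] Each row $W_x$ with $x\in\Xcap$ is a linear combination of the rows indexed by $\cX^*$.
\item[(A5)] $V(P)=V$ for all $P\in\Pi^*$.
\end{description}
Either half of (A3$'$) implies (A3). The argument of \cite{Moulin} uses (A3$'$) tacitly, since it applies nonlattice expansions both for a fixed codeword and for two codewords sharing an output. Condition (A4) holds whenever $\cX^*=\Xcap$. Condition (A5) holds whenever $\epsilon\ne\frac12$ or $V_{\min}=V_{\max}$.

\subsection{Main Result}

Let
\[
K(P)=\frac{S(P)\sqrt V}{6}\,(t^2-1),\qquad F(P)=K(P)+\frac{t^2}2+\frac12\log(2\pi V).
\]
Moulin's constants \cite[(3.1), (3.2)]{Moulin}, with the sign of $K(P)$ corrected as in \cite{YKE}, are
\begin{align}
\Aup&=\max_{P\in\Pi^*}\Big\{F(P)+\frac{c^2}2\big(\|v_P\|_{\J^+}^2-\|\breve v_P\|_{\J^+}^2\big)\Big\},\label{Aup}\\
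\Alo&=\max_{P\in\Pi^*}\Big\{F(P)+\frac{c^2}2\|v_P\|_{\J^+}^2-\frac{t^2\rho(P)}{1+\rho(P)}+\frac12\log\big(1-\rho(P)^2\big)-1\Big\}.\label{Alo}
\end{align}
Call $f\in\R^\cY$ \emph{admissible} if $\E_{Q^*}f=0$ and
\begin{equation}\label{slack}
r(x)\triangleq(Wf)(x)+c\,(\tilde v(x)-V)
\end{equation}
is nonnegative on $\Xcap$. For such $f$ put
\[
\Aup(f)=\max_{P\in\Pi^*}\Big\{F(P)+\tfrac12\|f\|^2+2c\langle m_P,f\rangle\Big\}.
\]
By Lemma~\ref{lem:opt} below, admissible functions always exist, and under (A4) one of them has $\Aup(f)=\Aup$.

\begin{theorem}[Achievability]\label{thm:ach}
Under (A1), (A2), (A3) and (A5),
\[
\liminf_{n\to\infty}A_n\ge\Alo-\log\big(1+d_Y+\tfrac12d_Y^2\big).
\]
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
Under (A1) and (A5), for every admissible $f$,
\[
\limsup_{n\to\infty}A_n\le\Aup(f)+\tfrac12d_X .
\]
\end{theorem}

Together with Lemma~\ref{lem:opt}, these give the main theorem.

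\begin{theorem}\label{thm:main}
Under (A1), (A2), (A3$'$), (A4) and (A5), the bounds \eqref{main} hold.
\end{theorem}

\begin{remark}\label{rem:half}
If (A5) fails then $t=c=0$. In that case $V$ enters the proofs only as the limiting variance per letter, which is now $V(P)$. So Theorem~\ref{thm:ach} holds with $V(P)$ in place of $V$. Theorem~\ref{thm:conv} holds with $V(P)$ in $K(P)$ and with $V_{\max}$ under the logarithm.
\end{remark}

\subsection{Necessity of the Repairs}

\begin{proposition}\label{prop:counter}
Each of the following occurs for some $W$ and $\epsilon$ satisfying (A1)--(A3).
\begin{enumerate}
\item[(i)] (A4), (A5) and $d_X=0$ hold, and the lower bound in \eqref{main} fails.
\item[(ii)] (A4) and (A5) hold, and the upper bound fails.
\item[(iii)] (A3$'$) and (A5) hold, and the upper bound fails.
\item[(iv)] (A3$'$) and (A4) hold, and the upper bound fails.
\end{enumerate}
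\end{proposition}

The proof is in the appendix.

\section{Optimization Lemma}\label{sec:opt}

\begin{lemma}\label{lem:opt}
Assume (A1). (i) An admissible $f$ exists. (ii) Under (A4), the function $f=f_h$ with $h=-c\,\J^+\tilde v$ is admissible, and $\Aup(f)=\Aup$.
\end{lemma}

\begin{proof}
(i) The minimum of $\sum_xP(x)\,c\,(\tilde v(x)-V)$ over vectors $P\ge0$ on $\Xcap$ with $PW=Q^*$ is $0$. By linear programming duality, some $g\in\R^\cY$ satisfies $\E_{Q^*}g=0$ and $Wg\le c\,(\tilde v-V)$ on $\Xcap$. Take $f=-g$.

(ii) We have $\E_{Q^*}f=\sum_xh(x)=0$. Hence $P^\top r=c\,(V(P)-V)\ge0$ on $\Pi$, with equality on $\Pi^*$. Fix a full $P$. Suppose that $k$ is supported on $\Xcap$, is nonnegative outside $\cX^*$, and has $kW=0$. Then $P+\eta k\in\Pi$ for small $\eta>0$, so
\begin{equation}\label{kr}
k^\top r\ge0 .
\end{equation}
In particular $r\perp\mathcal N$. Also $r\perp\cH$ by \eqref{pinv}, and $P^\top r=0$. Thus $r$ vanishes on $\cX^*$. For $x\in\Xcap\setminus\cX^*$, (A4) supplies a $k$ as above with $k(x)=1$ and support in $\cX^*\cup\{x\}$. Then \eqref{kr} gives $r(x)\ge0$. Finally,
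\[
\tfrac12\|f\|^2+2c\langle m_P,f\rangle=\tfrac{c^2}2\|\tilde v\|_{\J^+}^2+c^2\,\breve v_P^\top\J^+\tilde v=\tfrac{c^2}2\big(\|v_P\|_{\J^+}^2-\|\breve v_P\|_{\J^+}^2\big).\qedhere
\]
\end{proof}

\section{Central Limit Asymptotics}\label{sec:clt}

We need the one-term Edgeworth expansion for summands whose laws vary with $n$. We include its proof, which is the classical one \cite[Sec.~XVI.4]{Feller}.

Let $\mathcal A,\mathcal B$ be finite sets. For each $n$, possibly along a subsequence, take a sequence $\mathbf a\in\mathcal A^n$, a stochastic matrix $\Gamma_n$ from $\mathcal A$ to $\mathcal B$, and a real function $\ell_n$ on $\mathcal A\times\mathcal B$. Let $Z=\sum_{k=1}^n\ell_n(a_k,B_k)$ with independent $B_k\sim\Gamma_n(\cdot|a_k)$. Write $\mu,\sigma^2,\tau$ for the mean, variance and third central moment of $Z$.

\begin{lemma}\label{lem:edge}
Suppose that the type of $\mathbf a$, $\Gamma_n$ and $\ell_n$ converge to $\pi$, $\Gamma$ and $\ell$. Let $(U,B)\sim\pi\times\Gamma$ and $L=\ell(U,B)$. Assume $\E\Var(L|U)>0$, and let $d$ be the span of $L$ given $U$. Then, uniformly in $s,u\in\R$,
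\begin{equation}\label{edge}
\Big|\Pr\{Z\le\mu+\sigma s+u\}-\Phi(s)-\frac{\phi(s)}\sigma\Big(u-\frac{\tau(s^2-1)}{6\sigma^2}\Big)\Big|\le\frac{\phi(s)}{\sigma}\,\frac d2+(1+u^2)\,o(n^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The summands are uniformly bounded, $\sigma^2/n$ has a positive limit, and $\tau=O(n)$. Let $\Theta$ be independent of $Z$ and uniform on $[-d/2,d/2]$. Let $H$ and $\psi$ be the distribution function and characteristic function of $Z-\mu+\Theta$. Define $G$, and the Fourier transform $\chi$ of $G'$, by
\[
G(\sigma s)=\Phi(s)-\frac{\tau}{6\sigma^3}(s^2-1)\phi(s),\qquad \chi(\omega)=e^{-\sigma^2\omega^2/2}\big(1-\im\tau\omega^3/6\big).
\]
We have $H(z-d/2)\le\Pr\{Z-\mu\le z\}\le H(z+d/2)$. By Taylor's formula for $G$ at $\sigma s$, it therefore suffices to show $\sup|H-G|=o(n^{-1/2})$. Esseen's smoothing inequality \cite[Sec.~XVI.3, Lemma~2]{Feller} states that for every $\Omega>0$,
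\[
\sup|H-G|\le\frac1\pi\int_{-\Omega}^{\Omega}\frac{|\psi(\omega)-\chi(\omega)|}{|\omega|}\,d\omega+\frac{24\sup|G'|}{\pi\Omega}.
\]
Since $\sup|G'|=O(n^{-1/2})$, we need only show that the integral is $o(n^{-1/2})$ for each fixed $\Omega$.

Take $\delta>0$ small and $n$ large. For $|\omega|\le\delta$ we have $\psi(\omega)=e^{-\sigma^2\omega^2/2+w}$, where $w=-\im\tau\omega^3/6+O(\omega^2+n\omega^4)$ and $|w|\le\sigma^2\omega^2/4$. From $|e^w-1-w|\le|w|^2e^{|w|}$ we get
\[
|\psi-\chi|\le e^{-\sigma^2\omega^2/4}\,O(\omega^2+n\omega^4+n^2\omega^6).
\]
So this range contributes $O(1/n)$.

For $\delta\le|\omega|\le\Omega$, $\chi$ is exponentially small. Let $l\ne0$ be a value of $L-L'$. A positive fraction of the summands have two atoms, of masses bounded below, whose difference $l_n$ tends to $l$. Since $|\E e^{\im\omega\xi}|^2=1-2\E\sin^2(\omega(\xi-\xi')/2)$ for independent copies $\xi,\xi'$, there is $\kappa>0$ with
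\begin{equation}\label{cf}
|\E e^{\im\omega Z}|\le\exp\{-\kappa n\sin^2(l_n\omega/2)\}.
\end{equation}
The common zeros of the finitely many functions $\sin(l\omega/2)$ form the set $(2\pi/d)\Z$, or $\{0\}$ if $d=0$. Fix $\eta\in(0,\delta)$. At distance at least $\eta$ from this set, $\psi$ is exponentially small by \eqref{cf} and compactness. This finishes the case $d=0$. At the remaining points, $|\E e^{\im\omega\Theta}|=|\sin(d\omega/2)/(d\omega/2)|\le\eta/\delta$. The right side of \eqref{cf} has integral $O(n^{-1/2})$ over $[-\Omega,\Omega]$, so these points contribute $O(\eta n^{-1/2})$. Let $\eta\to0$.
\end{proof}

\section{Achievability}\label{sec:ach}

\begin{lemma}\label{lem:ach}
Let $\bX$ have any law on $\cX^n$, let $\bY$ be the channel output, and let $Z=\log\frac{W^n(\bY|\bX)}{P_\bY(\bY)}$. For all integers $M\ge1$ and all $\gamma\in\R$, some code of volume $M$ has average error at most
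\[
\Pr\{Z\le\gamma\}+Me^{-\gamma}\Psi(\gamma),\qquad\text{where}\quad \Psi(\gamma)=\frac12\int_0^\infty e^{-u}\,\E\big[\Pr\{\gamma<Z\le\gamma+u\,|\,\bY\}^2\big]\,du .
\]
\end{lemma}

\begin{proof}
Draw the codewords independently from $P_\bX$. Decode by maximum likelihood, and break ties by a uniformly random ranking of the messages. Let $\bar Z$ be the information density between $\bY$ and a codeword that was not sent. Put $w(z,z')=\one\{z'>z>\gamma\}+\frac12\one\{z'=z>\gamma\}$. By the union bound, the mean error is at most $\Pr\{Z\le\gamma\}+M\,\E w(Z,\bar Z)$.

By Bayes' rule, a word with information density $z'>-\infty$ has prior probability $e^{-z'}$ times its posterior probability. Let $Z'$ be a conditionally independent copy of $Z$ given $\bY$. Changing measure, and then using the symmetry between $Z$ and $Z'$, we obtain
\[
\E w(Z,\bar Z)=\E\big[e^{-Z'}w(Z,Z')\big]=\tfrac12\E\big[e^{-\max(Z,Z')}\one\{Z,Z'>\gamma\}\big].
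\]
The last bracket equals $\int_0^\infty e^{-\gamma-u}\one\{Z,Z'\in(\gamma,\gamma+u]\}\,du$. Condition on $\bY$ to conclude.
\end{proof}

We now prove Theorem~\ref{thm:ach}.

\medskip\noindent\textbf{Random coding scheme.}
Fix a full $P$, and write $\rho=\rho(P)<1$ and $d=d_Y$. Fix a zero-sum vector $h$ that is supported on $\Xcap$ and nonnegative outside $\cX^*$. Let $\bX$ have i.i.d.\ letters with law $P_n=P+h/\sqrt n$. Then $Z$ is a sum of $n$ independent copies of $i(X,Y)-\log(1+f_h(Y)/\sqrt n)$. By \eqref{golden} and \eqref{cov}, its mean and variance satisfy
\[
\mu=nC-\tfrac12\|f_h\|^2+o(1),\qquad \frac{\sigma^2}n=V+\frac{h^\top\tilde v-2\langle m_P,f_h\rangle}{\sqrt n}+O(1/n).
\]
The numerator is $h^\top v_P$. Put $g(h)=-c\,h^\top v_P-\frac12\|f_h\|^2$ and choose
\begin{equation}\label{gamma}
\gamma=\mu-t\sigma+K(P)-1=nC-t\sqrt{nV}+g(h)+K(P)-1+o(1).
\end{equation}

\noindent\textbf{The first term.}
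Apply Lemma~\ref{lem:edge} with $\mathcal A$ a single point, $s=-t$ and $u=K(P)-1$. The span is $0$ by (A3), and $\tau(t^2-1)/(6\sigma^2)\to K(P)$. Hence
\begin{equation}\label{first}
\Pr\{Z\le\gamma\}=\epsilon-\frac{\phi(t)+o(1)}{\sqrt{nV}} .
\end{equation}

\noindent\textbf{The second term.}
Call $\by$ typical if its type is within $n^{-1/4}$ of $Q^*$. By Hoeffding's inequality, atypical outputs contribute $o(1/n)$ to $\Psi(\gamma)$. Given $\bY=\by$, the input letters are independent and follow the reverse channel of $P_n$, which converges to that of $P$. So Lemma~\ref{lem:edge} applies, with $U=Y$, along every sequence of typical outputs, and therefore uniformly over them.

Let $\mu_\by$ and $\sigma_\by^2\sim n(1-\rho)V$ be the conditional mean and variance of $Z$, and let $s_\by=(\gamma-\mu_\by)/\sigma_\by$. Using \eqref{edge} at $(s_\by,u)$ and at $(s_\by,0)$ gives, for $u\ge0$,
\begin{equation}\label{window}
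\sigma_\by\Pr\{\gamma<Z\le\gamma+u\,|\,\bY=\by\}\le(u+d)\,\phi(s_\by)+(1+u^2)\,o(1).
\end{equation}
Now $\mu_\bY$ has mean $\mu$ and is a sum of $n$ bounded i.i.d.\ terms whose variance tends to $\rho V$. By the central limit theorem, $s_\bY$ converges in law to a normal variable with mean $-t/\sqrt{1-\rho}$ and variance $\rho/(1-\rho)$. A normal $\xi$ with mean $a$ and variance $b$ has $\E e^{-\xi^2}=(1+2b)^{-1/2}e^{-a^2/(1+2b)}$. Thus
\[
\E\big[\phi(s_\bY)^2;\ \bY\text{ typical}\big]\to\frac1{2\pi}\sqrt{\frac{1-\rho}{1+\rho}}\;e^{-t^2/(1+\rho)}.
\]
Square \eqref{window} and integrate. This yields
\begin{equation}\label{second}
\Psi(\gamma)\le\frac{(1+d+\frac12d^2)\,e^{-t^2/(1+\rho)}+o(1)}{2\pi nV\sqrt{1-\rho^2}},
\end{equation}
where we used only that $\gamma=\mu-t\sigma+O(1)$.

\medskip\noindent\textbf{The volume.}
By Lemma~\ref{lem:ach}, error $\epsilon$ is achievable whenever $M\Psi(\gamma)\le e^\gamma(\epsilon-\Pr\{Z\le\gamma\})$. Substituting \eqref{gamma}, \eqref{first} and \eqref{second}, we find
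\begin{equation}\label{lower}
\liminf A_n\ge F(P)+g(h)-\frac{t^2\rho}{1+\rho}+\frac12\log(1-\rho^2)-1-\log\big(1+d+\tfrac12d^2\big).
\end{equation}
The choice $h=-c\,\J^+v_P$ gives $g(h)=\frac{c^2}2\|v_P\|_{\J^+}^2$. Let $P$ tend to a maximizer in \eqref{Alo} through full laws. The theorem follows by continuity.\qed

\section{Converse}\label{sec:conv}

\begin{lemma}[Matthews \cite{Matthews}]\label{lem:conv}
For a code of volume $M$ and average error at most $\epsilon$, and any finite measure $\nu\ge0$ on $\cY^n$,
\[
\epsilon+\frac{\nu(\cY^n)}M\;\ge\;E_n\triangleq\min_{\bx\in\cX^n}\sum_\by\min\{W^n(\by|\bx),\nu(\by)\}.
\]
\end{lemma}

\begin{proof}
A codeword $\bx$ with decoding set $\mathcal D$ satisfies $W^n(\mathcal D^c|\bx)+\nu(\mathcal D)\ge E_n$. Average over the messages.
\end{proof}

We now prove Theorem~\ref{thm:conv}. Fix an admissible $f$ and set
\begin{align*}
\gamma&=nC-t\sqrt{nV}+\max_{P\in\Pi^*}\{K(P)+2c\langle m_P,f\rangle\}+\tfrac12d_X,\\
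\nu(\by)&=e^\gamma\prod_{k=1}^nQ^*(y_k)\,e^{f(y_k)/\sqrt n}+\frac{e^\gamma}{(n+1)^{|\cX|}}\sum_{\text{types }P'}(P'W)^n(\by).
\end{align*}
There are at most $(n+1)^{|\cX|-1}$ types, and $\E_{Q^*}f=0$. Hence $\log\nu(\cY^n)=\gamma+\frac12\|f\|^2+o(1)$. By Lemma~\ref{lem:conv}, the theorem follows once we show
\begin{equation}\label{claim}
\liminf_{n\to\infty}\sqrt{nV}\,(E_n-\epsilon)\ge\phi(t).
\end{equation}
For each $n$ let $\bx$ attain $E_n$, let $P_n$ be its type, and let $\bY\sim W^n(\cdot|\bx)$. Pass to a subsequence that attains the lower limit and along which
\[
P_n\to P,\qquad \lambda_n\triangleq\sqrt n\,(C-I(P_n))\to\lambda\in[0,\infty].
\]

\noindent\textbf{Case I: $\lambda>0$ or $P\notin\Pi^*$.}
Let $Z=\log\frac{W^n(\bY|\bx)}{(P_nW)^n(\bY)}$. Its mean is $nI(P_n)$. Its variance is at most $4n|\cY|$, because $p\log^2p\le1$ on $[0,1]$. Keeping only the term $P'=P_n$ of $\nu$ gives
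\[
E_n\ge\Pr\{Z\le\gamma-|\cX|\log(n+1)\}=\Pr\Big\{\frac{Z-\E Z}{\sqrt n}\le\lambda_n-t\sqrt V+o(1)\Big\}.
\]
If $\lambda=\infty$, then $E_n\to1$ by Chebyshev's inequality. Otherwise $P\in\Pi$ and $P_nW\to Q^*$, so the summands of $Z$ are uniformly bounded. The central limit theorem then gives
\[
\liminf E_n\ge\Phi\Big(\frac{\lambda-t\sqrt V}{\sqrt{V(P)}}\Big)>\Phi(-t)=\epsilon,
\]
since $t\sqrt{V(P)}\ge t\sqrt V$ on $\Pi$, with equality only on $\Pi^*$. Either way \eqref{claim} holds.

\medskip\noindent\textbf{Case II: $\lambda=0$ and $P\in\Pi^*$.}
Let $Z=\sum_k[i(x_k,Y_k)-f(Y_k)/\sqrt n]$. Keeping only the first term of $\nu$ gives
\begin{equation}\label{integral}
E_n\ge\E\min\{1,e^{\gamma-Z}\}=\int_0^\infty e^{-u}\Pr\{Z\le\gamma+u\}\,du .
\end{equation}
By \eqref{cov}, the mean and variance of $Z$ satisfy
\[
\mu=nC+nP_n^\top\Delta-\sqrt n\,P_n^\top Wf,\qquad \frac{\sigma^2}n=P_n^\top\tilde v-\frac{2\langle m_P,f\rangle+o(1)}{\sqrt n}.
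\]
Put $\xi_n=c\,(P_n^\top\tilde v-V)=P_n^\top r-P_n^\top Wf$, with $r$ from \eqref{slack}. Then $t\sqrt{P_n^\top\tilde v}=t\sqrt V+\xi_n+O(\xi_n^2)$, so
\begin{equation}\label{quantile}
\mu-t\sigma=nC-t\sqrt{nV}+2c\langle m_P,f\rangle+\sqrt n\,\big[P_n^\top(\sqrt n\,\Delta-r)+O(\xi_n^2)\big]+o(1).
\end{equation}
We bound the two terms in the bracket.
\begin{itemize}
\item We have $r\ge0$ on $\Xcap$ and $\Delta<0$ elsewhere. So for large $n$, $\sqrt n\,\Delta(x)-r(x)\le-|r(x)|$ for all $x$. The first term is thus at most $-|P_n^\top r|$.
\item By $\E_{Q^*}f=0$, Pinsker's inequality and \eqref{golden}, we have $(P_n^\top Wf)^2=O(C-I(P_n))=o(n^{-1/2})$. Also $P_n^\top r\to P^\top r=0$. Hence $\xi_n^2\le o(1)\,|P_n^\top r|+o(n^{-1/2})$.
\end{itemize}
The bracket is therefore at most $o(n^{-1/2})$, and \eqref{quantile} gives
\[
\gamma\ge\mu-t\sigma+K(P)+\tfrac12d_X-o(1).
\]
Apply Lemma~\ref{lem:edge} with $U=X$ and $s=-t$. The span is at most $d_X$, $\sigma^2\sim nV$, and $\tau(t^2-1)/(6\sigma^2)\to K(P)$. We obtain
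\[
\Pr\{Z\le\gamma+u\}\ge\epsilon+\frac{\phi(t)}{\sqrt{nV}}\,u-(1+u^2)\,o(n^{-1/2}).
\]
Inserting this in \eqref{integral} proves \eqref{claim}.\qed

\section{Conclusion}

Both constants in \eqref{main} can be read from the law of the information density in a window of bounded width around its $\epsilon$-quantile. The converse needs this law given the input, and the direct part needs it given the output. This is why one scalar expansion suffices, and why the lattice conditions must be conditional. For channels with a positive conditional span, such as the Z channel, we have proved the bounds with corrections. We have not determined which of these channels also satisfy the uncorrected bounds.

\appendix
\section{Proof of Proposition~\ref{prop:counter}}

We use the following fact twice. Let $N$ be binomial with parameters $n$ and $p\in(0,1)$, let $\alpha$ be irrational, and let $z_n$ be any reals. Then $z_n+N\alpha$ is asymptotically uniform modulo $1$. Indeed, for $k\ne0$ its $k$th Fourier coefficient has modulus $|1-p+pe^{2\pi\im k\alpha}|^n\to0$.

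\medskip\noindent\textbf{(i)}
Fix any $\epsilon$. Take the channel with rows $(1-2\theta,\theta,\theta)$ and $(\theta,\theta,1-2\theta)$, one of the examples in \cite{Moulin}. The only optimal input $P$ is uniform. Put $\alpha=\log\frac{2(1-2\theta)}{1-\theta}$ and $d=\log\frac{1-2\theta}\theta$. Under either input, $i$ takes the values $\alpha,0,\alpha-d$ with probabilities $1-2\theta,\theta,\theta$. The ratio $\alpha/d$ is irrational for arbitrarily small $\theta$, and then $d_X=0$.

The sum $Z=\sum_ki(x_k,Y_k)$ lies in $N\alpha+d\Z$, where $N$ counts the outputs other than the middle letter. Let $\gamma=nC-t\sqrt{nV}+K(P)+1$, and let $\gamma(\by)$ be the largest point of $N\alpha+d\Z$ not exceeding $\gamma$. Use Lemma~\ref{lem:conv} with $\nu(\by)=e^{\gamma(\by)}(Q^*)^n(\by)$. By Lemma~\ref{lem:edge},
\[
E_n\ge\Pr\{Z\le\gamma(\bY)\}=\Pr\{Z\le\gamma\}=\epsilon+\frac{\phi(t)+o(1)}{\sqrt{nV}}.
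\]
Under $(Q^*)^n$, the difference $\gamma-\gamma(\bY)$ is asymptotically uniform on $[0,d)$. So $\nu(\cY^n)\le e^\gamma/d$ for large $n$, and
\[
\limsup A_n\le F(P)+1-\log d .
\]
As $\theta\to0$ we have $d\to\infty$. Also $\rho(P)=\theta C^2/((1-\theta)V)\to0$, because $V\ge\theta(d-\alpha+C)^2$. Hence $\Alo\ge F(P)-2>\limsup A_n$ for small $\theta$.

\medskip\noindent\textbf{(ii)}
Let $\epsilon=\frac12$. Take a binary symmetric channel with small irrational crossover probability $\theta$. Add a third input that is received noiselessly as a third output. The optimal $P$ is unique and uses all three inputs, and $\rho(P)=0$. With $d=\log\frac{1-\theta}\theta$, the variable $i-C$ equals $0$ on the new letter, and $d\theta$ or $d\theta-d$ otherwise. So (A1)--(A5) hold, while $d_X=d_Y=d$.

Let $\bX\sim P^n$, and let $N$ count the uses of the binary channel. It is a function of $\bX$ and also of $\bY$. Given $N$, the variable $Z-nC$ is a sum of $N$ centered i.i.d.\ terms and lies in $d(N\theta+\Z)$. Put $\gamma=nC+K(P)+d/2-2$. Let $\cG$ be the event that $|N-\E N|\le n^{2/3}$ and that $nC+d(N\theta+\Z)$ meets $(\gamma,\gamma+1]$. Then $\Pr\cG\to1/d$. On $\cG$ the lattice misses $(\gamma+1-d,\gamma]$, so Lemma~\ref{lem:edge}, applied given $N$, yields
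\[
\Pr\{Z\le\gamma\,|\,\cG\}=\Pr\{Z\le\gamma+1-d\,|\,\cG\}\le\frac12-\frac{\phi(0)+o(1)}{\sqrt{nV}}.
\]
Apply Lemma~\ref{lem:ach} to the input law $P^n(\cdot|\cG)$ with threshold $\gamma+\log\Pr\cG$. The information density becomes $Z+\log\Pr\cG$, and the posterior laws do not change. The second term is thus at most $Me^{-\gamma}\Psi(\gamma)/(\Pr\cG)^2$, where $\Psi$ refers to $P^n$ and obeys \eqref{second}. Since $\Aup=F(P)$,
\[
\liminf A_n\ge\Aup+\tfrac12d-2-2\log d-\log\big(1+d+\tfrac12d^2\big).
\]
This exceeds $\Aup$ for small $\theta$.

\medskip\noindent\textbf{(iii)}
For irrational $\alpha\in(0,1)$ and $s>0$, consider the law on $\Z_3$ given by
\begin{equation}\label{family}
p\propto(1,e^{-\alpha s},e^{-s}).
\end{equation}
Then $\log p$ is nonlattice. As $s$ varies, the entropy of $p$ takes every value in $(0,\log3)$. Choose entropy $\log\frac32$. Let $\cX=\Z_3\cup\{\star\}$ and $\cY=\Z_3\times\{0,1\}$, with
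\[
W(y,b\,|\,x)=\tfrac12p(y-x)\quad(x\in\Z_3),\qquad W(y,0\,|\,\star)=\tfrac13 .
\]
Then $Q^*$ is uniform, $C=\log2$ and $\Xcap=\cX$. The input $\star$ biases the bit $b$, and the cyclic shifts of $p$ are linearly independent. So the only optimal $P$ is uniform on $\Z_3$. Condition (A3$'$) holds and $m_P=0$. The vector $v_P$ equals $V$ on $\Z_3$ and $0$ at $\star$, so $\Aup=F(P)$.

For $\epsilon<\frac12$ take $h=cV(\delta_\star-P)$ in \eqref{lower}, where $\delta_\star$ is the point mass at $\star$. Then $f_h=\pm cV$ and $g(h)=c^2V^2/2=t^2V/8$. Hence $\liminf A_n\ge\Aup-1+t^2V/8$, which exceeds $\Aup$ for small $\epsilon$.

\medskip\noindent\textbf{(iv)}
Let $\epsilon=\frac12$ and $\cY=\Z_3$. As rows, take the six cyclic shifts of two laws $p,p'$ of the form \eqref{family}, both of entropy $\log2$. Then (A3$'$) holds and $\cX^*=\cX$. Keep $p$ fixed. Its three shifts already achieve capacity, and $t=0$. Theorem~\ref{thm:ach} for that subchannel therefore bounds $\liminf A_n$ below by a constant independent of $p'$.

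Let the parameter $\alpha$ of $p'$ tend to $0$. The entropy constraint forces the smallest entry $\beta$ of $p'$ to tend to $0$, and the other two to be $\frac12+O(\sqrt{\beta\log(1/\beta)})$. So $V=V_{\min}=O(\beta\log^2\beta)$. For every $P\in\Pi$ we also have $|S(P)|\sqrt V\le\max|i-C|=\log(1/\beta)+O(1)$. Therefore
\[
\Aup\le\tfrac13\log\beta+O(\log\log(1/\beta))\to-\infty,
\]
and the upper bound fails for small $\beta$.\qed

\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, 1948.
\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' \emph{Trans. Third Prague Conf. Information Theory}, pp.~689--723, 1962.
\bibitem{Hayashi} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.
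\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\bibitem{Thesis} Y.~Polyanskiy, \emph{Channel Coding: Non-Asymptotic Fundamental Limits}, Ph.D. thesis, Princeton University, 2010.
\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013; arXiv:1212.3689.
\bibitem{Moulin} P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017; arXiv:1311.0181. We follow the revision of June 2016.
\bibitem{YKE} R.~C. Yavas, V.~Kostina and M.~Effros, ``Third-order analysis of channel coding in the small-to-moderate deviations regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024; arXiv:2203.01418.
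\bibitem{Taricco} G.~Taricco, ``Narrowing the fourth-order gap for the Gaussian channel under a maximal-power constraint,'' arXiv:2612.29212, 2026.
\bibitem{Haim} E.~Haim, Y.~Kochman and U.~Erez, ``The importance of tie-breaking in finite-blocklength bounds,'' \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.
\bibitem{Matthews} W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy--Poor--Verd\'u via non-signalling codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, 2012; arXiv:1109.5417.
\bibitem{EF} N.~Elkayam and M.~Feder, ``Variational formulas for the power of the binary hypothesis testing problem with applications,'' arXiv:1601.06810, 2016.
\bibitem{EA} ``Second-order entanglement-assisted classical capacity,'' arXiv:2612.20511, 2026.
\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}, Wiley, 1968.
\bibitem{Honda} J.~Honda, ``Comprehensive analysis on exact asymptotics of random coding error probability,'' arXiv:1707.04401, 2017.
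\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed., Wiley, 1971.
\end{thebibliography}

\end{document}
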